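\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exact range of the thermal diffusivity of a layered system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effective thermal diffusivity of a system with any number of layers and contact resistances is studied at arbitrary modulation frequency. We derive a sum rule for the one-dimensional heat equation and use it to find the exact range of the complex diffusivity when the total resistance $R$, the heat capacity $C$ and the sum $\sum_i l_i/\sqrt{\alpha_i}$ are given. The range is described by a convex region bounded by a segment and an explicit arc. The arc is attained by a layer graded as the square of a Jacobi elliptic function. When only $R$ and $C$ are given, we obtain the optimal relation between damping and phase lag. In particular, no layering raises the damping exponent above $1.0813\ldots$ times its value for the homogeneous sample, and this constant is approached by a two-layer system.
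\end{abstract}

\maketitle

\section{Introduction}

Photothermal methods determine a thermal diffusivity from the damping and the delay of a temperature oscillation that crosses the sample. The photoacoustic version rests on the theory of Rosencwaig and Gersho~\cite{RG}. Pessoa et al.~\cite{Pessoa} showed that the signals under front and rear illumination give the diffusivity $\alpha$ at a single modulation frequency $\omega$. In a homogeneous sample of thickness $L$, the damping exponent and the phase lag of the thermal wave both equal $L\sqrt{\omega/2\alpha}$. In a layered sample they differ, and the diffusivities deduced from them depend on frequency.

Two formulas are in common use for such samples,
\begin{equation}
\frac{L}{\sqrt{\alpha_0}}=\sqrt{RC},\qquad
\frac{L}{\sqrt{\alpha_\infty}}=\sum_i\frac{l_i}{\sqrt{\alpha_i}} .
\label{classic}
\end{equation}
Here $R$ and $C$ are the total thermal resistance and heat capacity of a unit area, and layer $i$ has thickness $l_i$ and diffusivity $\alpha_i$. Mansanares et al.~\cite{Mansanares} obtained the first formula for two layers from the electrical analogy. Tominaga and Ito~\cite{Tominaga} studied the regime of thermally thick layers, and Gonz\'alez de la Cruz and Gurevich~\cite{GG} derived the second formula by keeping only the decaying wave in each layer. Lucio et al.~\cite{Lucio} and Salazar et al.~\cite{Salazar} examined how the apparent diffusivity of layered samples departs from the series value. Mu\~noz Aguirre et al.~\cite{Munoz} and Gurevich et al.~\cite{Resonance} found that effective parameters fitted to a single signal depend on the measurement and can be singular functions of $\omega$. In building physics, Ciampi et al.~\cite{Ciampi} found that walls with insulation and heat capacity in separate layers perform better than homogeneous ones. These works treat particular structures or frequency limits.

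Bounds valid for every structure are known for related quantities. Krein~\cite{Krein} solved the extremal problem for the eigenvalues of a string of given length and mass, and Zhu~\cite{Zhu} recently gave a sharp bound of this kind on the slowest thermal relaxation rate. Bergman~\cite{Bergman} and Milton~\cite{Milton} showed how a Stieltjes representation confines a complex effective parameter by circular arcs. That method applies to the thermal wave, but we shall see that its bounds are not attained. We know of no earlier sharp bounds on damping and phase lag together at finite frequency.

Here we determine which complex diffusivities a layered system can have when $\alpha_0$ and $\alpha_\infty$ are given. The answer is the region $\Lambda$ of Sec.~\ref{sec:graded}. Section~\ref{sec:contrast} solves the problem in which only $\alpha_0$ is given. We use the quasimomentum of Marchenko and Ostrovskii~\cite{MO}, developed for variable coefficients by Korotyaev~\cite{Korotyaev}. Its basic properties are known and are rederived for completeness. The new step is the sum rule (\ref{sumrule}), whose remainder is nonnegative and vanishes for one particular profile. Sum rules with terms of fixed sign were used by Killip and Simon~\cite{KS} for Jacobi matrices. Elliptic profiles of the kind found here also occur as optimizers of the periodic Lieb--Thirring inequality studied by Frank et al.~\cite{FGL}

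\section{One-layer and two-layer systems}
\label{sec:two}

Let the temperature $T$ and the heat flux $Q$ vary in time as $e^{st}$, with $s=i\omega$ in an experiment. In a material of conductivity $k$ and volumetric heat capacity $\rho c$,
\begin{equation}
T'=-Q/k,\qquad Q'=-s\rho c\,T .
\label{heat}
\end{equation}
At an interface with contact resistance $r\ge0$, the flux is continuous and $T$ drops by $rQ$. We write $\alpha=k/\rho c$ for the local diffusivity and $\epsilon=\sqrt{k\rho c}$ for the effusivity. The values at the two faces are related by a transfer matrix~\cite{CJ},
\begin{equation}
\begin{pmatrix}T(0)\\Q(0)\end{pmatrix}=M(s)\begin{pmatrix}T(L)\\Q(L)\end{pmatrix}.
\end{equation}
The matrix $M$ is entire in $s$, is real for real $s$, has unit determinant, and has positive entries for $s>0$. For one homogeneous layer and for a contact it is, respectively,
\begin{equation}
\begin{pmatrix}\cosh\sigma L&(k\sigma)^{-1}\sinh\sigma L\\ k\sigma\sinh\sigma L&\cosh\sigma L\end{pmatrix},
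\qquad
\begin{pmatrix}1&r\\0&1\end{pmatrix},
\end{equation}
with $\sigma=\sqrt{s/\alpha}$.

For a composite sample we define the propagation constant $\Gamma$ and the effective diffusivity by
\begin{equation}
\cosh^2\Gamma=M_{11}M_{22},\qquad
F(s)=\frac{\Gamma(s)}{\sqrt s}=\frac{L}{\sqrt{\alpha_{\rm eff}(s)}} .
\label{def}
\end{equation}
We take $\Gamma>0$ for $s>0$ and continue it analytically, as justified in Sec.~\ref{sec:multi}. This is the image transfer constant of filter theory~\cite{Zobel}, and $\Gamma=\sigma L$ for one layer.

The definition has a direct experimental meaning. When the unheated face is insulated, $M_{11}$ and $M_{22}$ are the ratios of front to rear temperature for the two orientations of the sample. Moreover $\sinh^2\Gamma=M_{12}M_{21}$. A homogeneous layer with $\sigma L=\Gamma$ and $k\sigma=M_{21}/\sinh\Gamma$ therefore has the same $M_{12}$ and $M_{21}$ as the sample. It transmits the same temperature to an insulated rear face under flux heating, and the same flux to an isothermal rear face under an imposed temperature. This is the rear-face comparison of Ref.~\cite{GG}, made with the full solution.

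For two layers, put $c_j=\cosh\sigma_jl_j$ and $s_j=\sinh\sigma_jl_j$. Multiplying the three matrices gives
\begin{equation}
\cosh^2\Gamma=\Big(c_1c_2+\frac{\epsilon_2}{\epsilon_1}s_1s_2+r\epsilon_2\sqrt s\,c_1s_2\Big)
\Big(c_1c_2+\frac{\epsilon_1}{\epsilon_2}s_1s_2+r\epsilon_1\sqrt s\,s_1c_2\Big).
\label{twolayer}
\end{equation}
If $\epsilon_1=\epsilon_2$ and $r=0$, then $\Gamma=\sigma_1l_1+\sigma_2l_2$ and $\alpha_{\rm eff}=\alpha_\infty$. This is the case in which the solution of Ref.~\cite{GG} has a continuous temperature.

In general we write $\Gamma(i\omega)=\beta+i\varphi$, where $\beta$ is the damping exponent and $\varphi$ is the phase lag. The diffusivities deduced from them are
\begin{equation}
\alpha_\beta=\frac{\omega L^2}{2\beta^2},\qquad \alpha_\varphi=\frac{\omega L^2}{2\varphi^2}.
\end{equation}

\section{Multilayer system}
\label{sec:multi}

From now on a sample consists of finitely many layers, separated by contact resistances $r_j\ge0$. In each closed layer, $k$ and $\rho c$ are positive and continuously differentiable. We put
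\begin{equation}
R=\int_0^L\frac{dx}{k}+\sum_jr_j,\quad C=\int_0^L\rho c\,dx,\quad
\tau_0=\sqrt{RC},\quad \tau_\infty=\int_0^L\frac{dx}{\sqrt\alpha},
\end{equation}
so that $\alpha_0=L^2/\tau_0^2$ and $\alpha_\infty=L^2/\tau_\infty^2$. The Schwarz inequality gives $\tau_0\ge\tau_\infty$. Equality holds only if $\epsilon$ is constant and all $r_j$ vanish, and we then call the sample matched.

Extend the sample to a medium of period $2L$ by successive reflections. Reflection interchanges $M_{11}$ and $M_{22}$, so half the trace of the transfer matrix of one period is
\begin{equation}
D(s)=2M_{11}M_{22}-1=\cosh2\Gamma .
\end{equation}
If $D(s)\in[-1,1]$, there is a nonzero solution whose multiplier over a period has unit modulus. Integrating $(\bar TQ)'$ over that period gives
\begin{equation}
\int\frac{|Q|^2}{k}\,dx+\sum_jr_j|Q(x_j)|^2+s\int\rho c\,|T|^2dx=0,
\end{equation}
where $x_j$ are the interfaces. Hence $s$ is real and $s\le0$.

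Now put $s=-z^2$. For $\Im z>0$ the function $D(-z^2)$ avoids $[-1,1]$. The cosine is a covering map from the upper half plane onto the complement of that segment. There is thus an analytic function $\kappa=u+iv$, the quasimomentum, such that
\begin{equation}
\cos2\kappa(z)=D(-z^2),\qquad \kappa(iy)=i\Gamma(y^2)\quad(y>0).
\end{equation}
It provides the continuation $F(-z^2)=\kappa(z)/z$. We denote real values of $z$ by $\lambda$. The quasimomentum has three properties.

(i) It is continuous up to the real axis, $v>0$ for $\Im z>0$, and $\kappa(-\bar z)=-\overline{\kappa(z)}$. Continuity holds because the only finite singularities of the inverse cosine are square-root branch points. The symmetry holds because $\kappa$ is imaginary on the imaginary axis.

(ii) The function $u(\lambda)$ is nondecreasing. Indeed, the points where $D=\pm1$ are isolated, and $\kappa$ is analytic across the intervals between them. Where $|D|<1$ we have $v=0$, and the Cauchy--Riemann equations give $du/d\lambda=\partial v/\partial(\Im z)\ge0$. Where $|D|>1$, $2u$ is a constant multiple of $\pi$.

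(iii) Near $z=0$ the function $\kappa=\tau_0z+O(z^3)$ is analytic and is real for real $z$, and $\kappa(iy)/iy\to\tau_\infty$ as $y\to\infty$. The first statement follows from $\sinh^2\Gamma=M_{12}M_{21}=sRC+O(s^2)$. For the second, take $s=y^2\ge1$. The matrix of one period has a positive eigenvector, so there is a solution with $T,Q>0$ that decreases by $e^{-2\Gamma}$ per period. By Eq.~(\ref{heat}), the quantity $Y=\sqrt\epsilon\,T+Q/(y\sqrt\epsilon)$ satisfies
\begin{equation}
\Big|\frac{Y'}{Y}+\frac{y}{\sqrt\alpha}\Big|\le\frac{|\epsilon'|}{2\epsilon}
\end{equation}
inside each layer. At each interface $\ln Y$ changes by $O(1+\ln y)$. Therefore $\Gamma=\tau_\infty y+O(1+\ln y)$.

We call any analytic function with properties (i)--(iii) admissible, allowing also $\tau_\infty=0$. All the bounds below use only these properties. They therefore hold as well for the Bloch exponent $\Gamma_B$ of the sample repeated without reflection, defined by $2\cosh\Gamma_B=M_{11}+M_{22}$. The argument just given applies to it, with $M_{11}+M_{22}=2+sRC+O(s^2)$ in (iii).

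We use the Herglotz representation~\cite{Donoghue} in the following form. If $f$ is analytic with $\Im f\ge0$ in the upper half plane and is continuous up to the real axis, then
\begin{equation}
f(z)=A+Bz+\frac1\pi\int_{-\infty}^{\infty}\Big(\frac1{\lambda-z}-\frac{\lambda}{1+\lambda^2}\Big)\Im f(\lambda)\,d\lambda ,
\label{herglotz}
\end{equation}
where $A$ is real, $B=\lim_{y\to\infty}f(iy)/iy$, and the integral converges absolutely. For $f=\kappa$ it gives
\begin{equation}
F(s)=\tau_\infty+\frac2\pi\int_0^\infty\frac{v(\lambda)\,d\lambda}{\lambda^2+s},\qquad F(0)=\tau_0 .
\label{stieltjes}
\end{equation}
In particular,
\begin{equation}
\tau_\infty\le\Re F(i\omega)\le\tau_0,\qquad \Im F(i\omega)\le0 .
\label{strip}
\end{equation}
Unless the sample is matched, $v\not\equiv0$ and $\Im F(i\omega)<0$. Thus $\alpha_{\rm eff}=\alpha_\infty$ holds at a nonzero frequency only for a matched sample.

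Since $\beta+i\varphi=(1+i)\sqrt{\omega/2}\,F(i\omega)$, we have
\begin{equation}
\left.\begin{matrix}\beta\\ \varphi\end{matrix}\right\}
=\sqrt{\frac\omega2}\left[\tau_\infty+\frac2\pi\int_0^\infty\frac{\lambda^2\pm\omega}{\lambda^4+\omega^2}\,v\,d\lambda\right].
\label{betaphi}
\end{equation}
It follows that $\varphi\le\beta$, $\alpha_\beta\le\alpha_\infty$ and $\alpha_\varphi\ge\alpha_0$. Also, $v$ vanishes near the origin, and the kernel with the upper sign exceeds $\lambda^{-2}$ when $\lambda^2>\omega$. Every unmatched sample therefore has $\alpha_\beta<\alpha_0$ at low frequency. No interpolation between the two values in Eq.~(\ref{classic}) can describe the damping.

One combination does interpolate. In the first quadrant, $\arg\kappa$ is bounded and harmonic. By (ii) and (iii), its boundary values lie in $[0,\pi/2]$, with the points $0$ and $\infty$ excepted. By the maximum principle, $\Im\kappa^2\ge0$ there. Applying Eq.~(\ref{herglotz}) to $\kappa^2$ as a function of $z^2$, and using $\kappa(0)=0$, we obtain
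\begin{equation}
F^2(s)=\tau_\infty^2+\frac4\pi\int_0^\infty\frac{uv\,d\lambda}{\lambda(\lambda^2+s)},\qquad
\frac{2\beta\varphi}{\omega}=\tau_\infty^2+\frac4\pi\int_0^\infty\frac{uv\,\lambda\,d\lambda}{\lambda^4+\omega^2}.
\label{square}
\end{equation}
Hence $\varphi>0$ for every sample, and $\sqrt{\alpha_\beta\alpha_\varphi}$ increases monotonically with frequency from $\alpha_0$ to $\alpha_\infty$. The bound $2\beta\varphi\ge\omega\tau_\infty^2$ is the analog of an inequality of Deift and Simon~\cite{DS}.

We now derive the sum rule. Fix $\omega>0$ and any $0<a<b$, and define
\begin{equation}
S(z)=\sqrt{a^2-z^2}\,\sqrt{b^2-z^2},\qquad
h(\lambda)=\frac{|S(\lambda)|}{\lambda^2(\lambda^4+\omega^2)},
\end{equation}
with principal roots for $\Im z>0$. The boundary value of $S$ is $|S|$ on $(0,a)$, $-i|S|$ on $(a,b)$, and $-|S|$ on $(b,\infty)$. Choose $\lambda_0\in(a,b)$ so that
\begin{equation}
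\int_a^b(\lambda^2-\lambda_0^2)\,h(\lambda)\,d\lambda=0,
\label{lambda0}
\end{equation}
and put
\begin{equation}
H(z)=\frac{(\lambda_0^2-z^2)\,S(z)}{z^2(z^4+\omega^2)},\qquad
N=(\lambda_0^2+i\omega)\sqrt{a^2+i\omega}\,\sqrt{b^2+i\omega}.
\label{HN}
\end{equation}
We integrate $\kappa H$ around a large upper half disk, with the contour indented above the origin.

On the real axis, $\Im(\kappa H)$ is even. For $\lambda>0$ we have $H=|\lambda^2-\lambda_0^2|h$ outside $(a,b)$ and $H=i(\lambda^2-\lambda_0^2)h$ inside. By Eq.~(\ref{lambda0}), the imaginary part of the integral along the real axis tends to $2J$, where
\begin{equation}
J=\Big(\int_0^a+\int_b^\infty\Big)v\,|\lambda^2-\lambda_0^2|\,h\,d\lambda
+\int_a^b[u(\lambda)-u(\lambda_0)](\lambda^2-\lambda_0^2)\,h\,d\lambda .
\label{J}
\end{equation}
Both integrands are nonnegative, the first by (i) and the second by (ii).

The indentation contributes $-i\pi ab\lambda_0^2\tau_0/\omega^2$. On the large semicircle, $\kappa H=F(-z^2)z^{-1}[1+O(z^{-2})]$. To control $F$ near the real axis we average over the radius $\varrho$. Scaling shows that
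\begin{equation}
\frac1{\varrho^2}\iint_{\varrho<|z|<2\varrho}\frac{d^2z}{|\lambda^2-z^2|}\le\frac{\rm const}{\lambda^2+\varrho^2},
\end{equation}
because the singularities at $z=\pm\lambda$ are integrable in the plane. By Eq.~(\ref{stieltjes}) and dominated convergence, the mean of $|F(-z^2)-\tau_\infty|$ over the half annulus tends to zero. Along a suitable sequence of radii the semicircle thus contributes $i\pi\tau_\infty$.

The contour encloses two poles, at $z^2=\mp i\omega$. Their residues are $-NF(i\omega)/4\omega^2$ and its complex conjugate. The imaginary part of the residue theorem now gives, for every admissible function,
\begin{equation}
\Re[NF(i\omega)]=ab\lambda_0^2\,\tau_0-\omega^2\tau_\infty-\frac{2\omega^2}{\pi}J,\qquad J\ge0 .
\label{sumrule}
\end{equation}
The numbers $N$ and $\lambda_0$ do not depend on the sample. Each choice of $a$ and $b$ therefore confines $F(i\omega)$ to a half plane. The remainder $J$ vanishes exactly when, for $\lambda>0$, $v$ is zero outside $(a,b)$ and $u$ is constant inside.

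\section{Graded layer}
\label{sec:graded}

We next construct a sample with $J=0$. Let $K$ and $E$ be the complete elliptic integrals of parameter $m\in(0,1)$, let $m'=1-m$, and let $\dn$ be the corresponding Jacobi function. Consider one layer of constant local diffusivity $\alpha_\infty$, with
\begin{equation}
k(x)=k_0\dn^2(Kx/L),\qquad \rho c(x)=k(x)/\alpha_\infty .
\label{profile}
\end{equation}
Since $\int_0^K\dn^2\eta\,d\eta=E$ and $\int_0^K\dn^{-2}\eta\,d\eta=E/m'$, this layer has
\begin{equation}
\frac{\tau_0}{\tau_\infty}=\frac{E}{\sqrt{m'}\,K}.
\label{modulus}
\end{equation}
The logarithmic derivative of the right side with respect to $m$ is $(K-E)(E-m'K)/(2mm'EK)$, which is positive. The right side therefore increases from $1$ to $\infty$. Given $\tau_0>\tau_\infty>0$, Eq.~(\ref{modulus}) fixes $m$ uniquely, and $k_0$ can then be chosen to give the prescribed $R$ and $C$.

Put $\eta=Kx/L$, $U=\dn^2\eta$ and $\zeta=s\tau_\infty^2/K^2$. For $\psi=T\dn\eta$, Eq.~(\ref{heat}) becomes the Lam\'e equation
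\begin{equation}
\psi''=(\zeta+1+m'-2U)\,\psi ,
\label{lame}
\end{equation}
where the primes on functions now denote $d/d\eta$. Its classical solution~\cite{WW} is
\begin{equation}
\psi=\sqrt P\,\exp\Big(-W\!\int_0^\eta\frac{d\eta}{P}\Big),\qquad P=\zeta+U,\quad W^2=\zeta(\zeta+1)(\zeta+m').
\end{equation}
Indeed, substitution reduces Eq.~(\ref{lame}) to $2PP''-P'^2+4W^2=4(\zeta+1+m'-2U)P^2$. This follows from $U'^2=4U(1-U)(U-m')$ and $U''=-6U^2+4(1+m')U-2m'$.

The function $U$ is even with period $2K$, so it is its own extension by reflections. The multiplier of $\psi$ over one period gives $\Gamma=W\int_0^Kd\eta/P$. That is, $F(s)=\Phi(\zeta)$, with
\begin{equation}
\Phi(\zeta)=\frac{\tau_\infty}{K}\sqrt{\zeta+1}\,\sqrt{\zeta+m'}\int_0^K\frac{d\eta}{\zeta+\dn^2\eta}.
\label{Phi}
\end{equation}
Take $b=K/\tau_\infty$ and $a=b\sqrt{m'}$. The substitution $\lambda=b\dn\eta$ gives the quasimomentum in the form
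\begin{equation}
\kappa(z)=z\,S(z)\int_a^b\frac{d\lambda}{|S(\lambda)|\,(\lambda^2-z^2)} .
\end{equation}
This is real on $(0,a)$ and $(b,\infty)$. On $(a,b)$ its real part is $\pi/2$, by the Plemelj formula. Hence $J=0$ at every frequency.

By a change of scale, $\kappa_b(z)=z\Phi(-z^2/b^2)$ is admissible for every $b>0$. It has the same $\tau_0$ and $\tau_\infty$, and it has $J=0$ for the interval $(b\sqrt{m'},b)$. Now take any admissible function with these $\tau_0$ and $\tau_\infty$. Given $\omega>0$ and $\nu>0$, choose $b^2=\omega/\nu$ and $a=b\sqrt{m'}$, and subtract the two sum rules. The result is
\begin{equation}
\Re\big\{e^{i\theta(\nu)}[\Phi(i\nu)-F(i\omega)]\big\}=\frac{2\omega^2}{\pi|N|}\,J\ge0 .
\label{support}
\end{equation}
Here $\theta=\arg N$ depends only on $\nu$ and $m$, and it is continuous in $\nu$. Because $a<\lambda_0<b$, Eq.~(\ref{HN}) shows that $0<\theta<\pi$, that $\theta\to0$ as $\nu\to0$, and that $\theta\to\pi$ as $\nu\to\infty$.

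Suppose that equality holds in Eq.~(\ref{support}). Then $\Im(\kappa-\kappa_b)$ is the Poisson integral of a bounded function which vanishes outside $\pm(a,b)$. The real part of $\kappa-\kappa_b$ is constant on each of these two intervals, so its imaginary part extends across them by even reflection. We obtain a bounded harmonic function in the plane cut along the rest of the real axis, with zero values on the cuts. It vanishes by the maximum principle, and so $F(s)=\Phi(s/b^2)$ for all $s$.

Different values of $b$ give different functions $\kappa_b$. Applying Eq.~(\ref{support}) to them shows that each point of the arc
\begin{equation}
\Phi(i\nu),\qquad 0<\nu<\infty,
\label{arc}
\end{equation}
has a supporting line that meets the arc for no other value of $\nu$. The arc is therefore simple and strictly convex. It runs in the lower half plane from $\tau_0$ to $\tau_\infty$. Let $\Lambda$ be its closed convex hull, which is the region between the arc and the segment $[\tau_\infty,\tau_0]$.

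To show that $F(i\omega)\in\Lambda$, it suffices to prove for every angle $\vartheta$ that $\Re[e^{i\vartheta}F(i\omega)]$ does not exceed the maximum of $\Re(e^{i\vartheta}Z)$ over $Z\in\Lambda$. For $0<\vartheta<\pi$ this is Eq.~(\ref{support}), since $\theta(\nu)$ takes all such values. For $-\pi\le\vartheta\le0$, Eq.~(\ref{strip}) gives
\begin{equation}
\Re[e^{i\vartheta}F(i\omega)]\le\max(\tau_0\cos\vartheta,\tau_\infty\cos\vartheta),
\end{equation}
and both $\tau_0$ and $\tau_\infty$ belong to $\Lambda$.

It remains to show that the samples fill $\Lambda$. Finite convex combinations $\sum_jw_j\Phi(i\nu_j)$ are dense in $\Lambda$, so we need only approach one of these. Fix a unit of time. Let block $j$ be a layer of the form (\ref{profile}), with $\int dx/\sqrt\alpha=K\sqrt{\nu_j}$, joined to its mirror image. We give all blocks the same $m$ and the same front-face effusivity as the layer (\ref{profile}). They then have the prescribed ratios $R:C:\tau_\infty$. The Bloch exponent of block $j$ is
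\begin{equation}
2\Gamma_j=2K\sqrt{\nu_js}\;\Phi(\nu_js)/\tau_\infty .
\end{equation}

Stack $n_j=\lfloor nw_j/\sqrt{\nu_j}\rfloor$ consecutive copies of each block. For fixed $s>0$ the block matrices are positive. By the Perron--Frobenius theorem, all entries of the $n_j$th power lie between constant multiples of $e^{2n_j\Gamma_j}$. The stack thus has $\Gamma=2\sum_jn_j\Gamma_j+O(1)$ as $n\to\infty$.

Now multiply all thicknesses by $\delta_n=\tau_\infty/(2K\sum_jn_j\sqrt{\nu_j})$. This produces a sample with exactly the prescribed $R$, $C$ and $\tau_\infty$. Its function $F_n$ satisfies
\begin{equation}
F_n(s/\delta_n^2)\longrightarrow\sum_jw_j\Phi(\nu_js)
\label{mix}
\end{equation}
for $s>0$. By Eq.~(\ref{stieltjes}), the left side is locally bounded, uniformly in $n$, off the negative real axis. Vitali's theorem then makes the convergence uniform near $s=i$. Since $\delta_n\to0$ and $\delta_{n+1}/\delta_n\to1$, every large $\omega$ is $\delta_n^{-2}[1+o(1)]$ for some $n$. The chosen point is therefore approached at all sufficiently high frequencies. Any prescribed thickness can be restored by multiplying $x$ and $k$ by a constant and dividing $\rho c$ by it, which leaves $M$ unchanged.

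We have obtained the main result.

\emph{Fix $R$, $C$ and $\tau_\infty$ with $0<\tau_\infty<\sqrt{RC}$, and define $\Lambda$ by Eqs.~(\ref{modulus}), (\ref{Phi}) and (\ref{arc}). Every sample with these data satisfies, at every frequency,}
\begin{equation}
\frac{L}{\sqrt{\alpha_{\rm eff}(i\omega)}}\in\Lambda .
\label{main}
\end{equation}
\emph{The layer (\ref{profile}) traces the whole curved boundary of $\Lambda$ as $\omega$ varies. Every point of $\Lambda$ is approached arbitrarily closely by samples with these data, at every sufficiently high frequency.}

No smaller closed region independent of frequency is therefore valid. Smooth grading is not essential. Replacing a graded layer by many thin homogeneous layers of the same resistance and heat capacity preserves $R$ and $C$, and changes $M$ and $\tau_\infty$ arbitrarily little. In the remaining case $\tau_\infty=\sqrt{RC}$, the region reduces to the single value of Ref.~\cite{GG}.

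\section{High-contrast system}
\label{sec:contrast}

Suppose now that only $R$ and $C$ are known. The derivation of the sum rule also works with $b=\infty$. We take $S=\sqrt{a^2-z^2}$ and $N=(\lambda_0^2+i\omega)\sqrt{a^2+i\omega}$, and drop the integral over $(b,\infty)$ from $J$. The integral in Eq.~(\ref{lambda0}) still converges. Since $H=O(z^{-3})$, the large semicircle contributes nothing, and
\begin{equation}
\Re[NF(i\omega)]=a\lambda_0^2\,\tau_0-\frac{2\omega^2}{\pi}J\le a\lambda_0^2\,\tau_0 .
\label{sumrule2}
\end{equation}
Equality holds for the admissible function $\kappa_*(z)=\tau_0a\arcsin(z/a)$. It is real on $(0,a)$ and has constant real part on $(a,\infty)$. Its propagation constant is $\Gamma_*=\tau_0a\arsinh(\sqrt s/a)$.

Introduce the Gudermannian $\gd p=\arctan(\sinh p)$, for which $\cosh(p+i\gd p)=1+i\sinh p\tanh p$. It follows that
\begin{equation}
\Gamma_*(i\omega)=\tfrac12\tau_0a\,(p+i\gd p)\qquad\text{when}\qquad \frac{2\omega}{a^2}=\sinh p\tanh p .
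\label{ladder}
\end{equation}
The ratio $(\gd p)/p$ decreases from $1$ to $0$. An unmatched sample has $0<\varphi<\beta$, so there is a unique $p>0$ with
\begin{equation}
\frac{\gd p}{p}=\frac{\varphi}{\beta}.
\label{pdef}
\end{equation}
Choose $a$ as in Eq.~(\ref{ladder}). Then $\Gamma(i\omega)$ and $\Gamma_*(i\omega)$ have the same argument, and $\Gamma=q\Gamma_*$ with $q>0$. Equation~(\ref{sumrule2}) becomes $q\,a\lambda_0^2\tau_0\le a\lambda_0^2\tau_0$, so $q\le1$. We conclude that \emph{every sample satisfies, at every frequency,}
\begin{equation}
\frac{2\beta^2}{\omega RC}=\frac{\alpha_0}{\alpha_\beta}\le\frac{p^2}{\sinh p\tanh p},
\label{universal}
\end{equation}
\emph{with $p$ given by Eq.~(\ref{pdef}).} A matched sample corresponds to the limit $p=0$.

The bound is optimal for every $p$. Consider a two-layer system in the limit where the first layer carries all the resistance and the second all the heat capacity. Then
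\begin{equation}
M\to\begin{pmatrix}1+sRC&R\\ sC&1\end{pmatrix},\qquad \cosh2\Gamma\to1+2sRC .
\label{ideal}
\end{equation}
At $2\omega RC=\sinh p\tanh p$ this gives $2\Gamma=p+i\gd p$, and equality in Eq.~(\ref{universal}). Thus Eq.~(\ref{universal}) is also the best lower bound on $RC$ that can be drawn from one measured pair $(\beta,\varphi)$.

The derivative of the right side of Eq.~(\ref{universal}) has the sign of $2\sinh2p-p(3+\cosh2p)$. The Taylor series of this expression starts with a positive $p^3$ term, and all later terms are negative. It therefore has a single positive zero, $p_*\approx1.606$. The maximum is
\begin{equation}
\mu^2=\frac{p_*^2}{\sinh p_*\tanh p_*}\approx1.1692,\qquad \mu\approx1.0813 .
\end{equation}
Together with Eq.~(\ref{betaphi}), this gives
\begin{equation}
\frac{\alpha_0}{\mu^2}\le\alpha_\beta\le\alpha_\infty,\qquad \mu^{-2}\approx0.855 .
\label{final}
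\end{equation}
Neither side can be improved. The upper bound is approached as $\omega\to\infty$, and the lower bound by the system (\ref{ideal}) at $\omega RC\approx1.10$.

For comparison, the method of Refs.~\cite{Bergman,Milton} applied to Eq.~(\ref{square}) places $F^2(i\omega)$ in the lower half disk with diameter $[\tau_\infty^2,\tau_0^2]$. Its circular boundary would require a point mass in Eq.~(\ref{square}), so no sample reaches it. Since $2\beta^2/\omega=|F^2|-\Im F^2$, that method gives only the constant $3\sqrt3/4\approx1.30$ in place of $\mu^2$.

The constant $\mu$ also limits the transmitted signal itself. Let the front face receive a flux $\Delta Q\,e^{i\omega t}$ and let the rear face be insulated, so that $T(L)=\Delta Q/M_{21}$. Put $X=\sqrt{\omega RC/2}$. The bound $\Re\Gamma_B\le\mu X$ gives $|M_{11}+M_{22}|\le2e^{\mu X}$.

Now insert a contact resistance $r=R/X$ between successive copies of the sample. The trace becomes $M_{11}+M_{22}+rM_{21}$, and $X$ is replaced by $X\sqrt{1+1/X}\le X+1/2$. Subtracting the two traces gives $r|M_{21}|\le2(1+e^{\mu/2})e^{\mu X}<6e^{\mu X}$. Hence, for any layering,
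\begin{equation}
|T(L)|\ge\frac{R\,|\Delta Q|}{6X}\,e^{-\mu X}.
\label{signal}
\end{equation}

To see that the exponent is optimal, take $n$ equal cells of the type (\ref{ideal}), with $X=n\sqrt{\sinh p_*\tanh p_*}$. Each cell has $\Gamma_B=p_*+i\gd p_*$, and the stack has
\begin{equation}
M_{21}=\frac{i\omega C}{n}\,\frac{\sinh n\Gamma_B}{\sinh\Gamma_B}.
\end{equation}
Because $np_*=\mu X$, these stacks attain Eq.~(\ref{signal}) up to a factor independent of $n$.

\section{Conclusions}

The two formulas in Eq.~(\ref{classic}) are the end points of the exact range of the effective diffusivity of a layered system. They coincide only when the effusivities are matched and there is no contact resistance. Otherwise $L/\sqrt{\alpha_{\rm eff}}$ can lie anywhere in the convex region $\Lambda$, up to closure, and nowhere outside it. The curved boundary of $\Lambda$ is produced by one elliptic profile.

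When only the total resistance and heat capacity are fixed, a two-layer system of high contrast is extremal among all layered systems. Layering can raise the damping exponent by at most about $8.1\%$ over that of the homogeneous sample. A measured pair $(\beta,\varphi)$ that violates Eq.~(\ref{main}) or Eq.~(\ref{universal}) cannot be explained by any one-dimensional arrangement of Fourier layers and contact resistances with the given totals.

The region $\Lambda$ is optimal when the frequency is free or arbitrarily high and the materials are unrestricted. At a prescribed finite value of $\omega RC$, or for two prescribed materials, the bounds remain valid but the attainable set may be smaller. We have not determined it in those cases.

\begin{thebibliography}{99}
\bibitem{RG} A. Rosencwaig and A. Gersho, J. Appl. Phys. \textbf{47}, 64 (1976).
\bibitem{Pessoa} O. Pessoa, Jr., C. L. Cesar, N. A. Patel, H. Vargas, C. C. Ghizoni, and L. C. M. Miranda, J. Appl. Phys. \textbf{59}, 1316 (1986).
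\bibitem{Mansanares} A. M. Mansanares, A. C. Bento, H. Vargas, N. F. Leite, and L. C. M. Miranda, Phys. Rev. B \textbf{42}, 4477 (1990).
\bibitem{Tominaga} T. Tominaga and K. Ito, Jpn. J. Appl. Phys. \textbf{27}, 2392 (1988).
\bibitem{GG} G. Gonz\'alez de la Cruz and Yu. G. Gurevich, Phys. Rev. B \textbf{51}, 2188 (1995).
\bibitem{Lucio} J. L. Lucio, J. J. Alvarado-Gil, O. Zelaya-Angel, and H. Vargas, Phys. Status Solidi A \textbf{150}, 695 (1995).
\bibitem{Salazar} A. Salazar, A. S\'anchez-Lavega, and J. M. Terr\'on, J. Appl. Phys. \textbf{84}, 3031 (1998).
\bibitem{Munoz} N. Mu\~noz Aguirre, G. Gonz\'alez de la Cruz, Yu. G. Gurevich, G. N. Logvinov, and M. N. Kasyanchuk, Phys. Status Solidi B \textbf{220}, 781 (2000).
\bibitem{Resonance} Yu. G. Gurevich, G. N. Logvinov, N. Mu\~noz Aguirre, and L. Mart\'inez P\'erez, arXiv:cond-mat/0202539.
\bibitem{Ciampi} M. Ciampi, F. Leccese, and G. Tuoni, Int. J. Therm. Sci. \textbf{43}, 417 (2004).
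\bibitem{Krein} M. G. Krein, Amer. Math. Soc. Transl. Ser. 2 \textbf{1}, 163 (1955).
\bibitem{Zhu} P. Zhu, arXiv:2611.25173.
\bibitem{Bergman} D. J. Bergman, Phys. Rev. Lett. \textbf{44}, 1285 (1980).
\bibitem{Milton} G. W. Milton, Appl. Phys. Lett. \textbf{37}, 300 (1980).
\bibitem{MO} V. A. Marchenko and I. V. Ostrovskii, Math. USSR Sb. \textbf{26}, 493 (1975).
\bibitem{Korotyaev} E. Korotyaev, J. Funct. Anal. \textbf{170}, 188 (2000).
\bibitem{KS} R. Killip and B. Simon, Ann. of Math. \textbf{158}, 253 (2003).
\bibitem{FGL} R. L. Frank, D. Gontier, and M. Lewin, ``The periodic Lieb--Thirring inequality,'' in \emph{Partial Differential Equations, Spectral Theory, and Mathematical Physics} (EMS Press, Berlin, 2021).
\bibitem{CJ} H. S. Carslaw and J. C. Jaeger, \emph{Conduction of Heat in Solids}, 2nd ed. (Clarendon, Oxford, 1959).
\bibitem{Zobel} O. J. Zobel, Bell Syst. Tech. J. \textbf{3}, 567 (1924).
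\bibitem{Donoghue} W. F. Donoghue, Jr., \emph{Monotone Matrix Functions and Analytic Continuation} (Springer, Berlin, 1974), Chap. II.
\bibitem{DS} P. Deift and B. Simon, Commun. Math. Phys. \textbf{90}, 389 (1983).
\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed. (Cambridge University Press, Cambridge, 1927), Chap. XXIII.
\end{thebibliography}

\end{document}
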